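\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Dispersive blow-up for the S-KdV system]{A short proof of dispersive blow-up for the Schr\"odinger-Korteweg-de Vries system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linares and Palacios proved that smooth data for the Schr\"odinger-Korteweg-de Vries system can generate a solution whose two components lose their smoothness at the same time. We give a short, self-contained proof, in the endpoint space $H^2\times H^{3/2}$. It uses neither weighted estimates nor any extra regularity of the Duhamel term. Instead, one cutoff inserted in the contraction argument for local existence yields smooth data whose solution agrees, at a later time and on a given bounded interval, with an arbitrary element of $H^2\times H^{3/2}$.
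\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model}

We consider the initial value problem (IVP) for the Schr\"odinger-Korteweg-de Vries (S-KdV) system
\begin{equation}\label{IVP}
\begin{cases}
i\p_tu+\p_x^2u+|u|^2u=\alpha uv, \qquad t,x\in\R,\\
\p_tv+\p_x^3v+\frac12\p_x(v^2)=\gamma\,\p_x(|u|^2),\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),
\end{cases}
\end{equation}
in which a complex short wave $u$ is coupled to a real long wave $v$ through constants $\alpha,\gamma\in\R$. Bekiranov, Ogawa and Ponce \cite{BOP} solved \eqref{IVP} locally in $H^{s+1/2}\times H^s$ for $s\ge-1/2$. The range of exponents was enlarged by Corcho and Linares \cite{CL}, among others, and the sharp range is due to Correia, Linares and Silva \cite{CLS}.

Such solutions keep their Sobolev regularity, but they need not stay smooth, because short waves coming from far away may reach one point at one time. This is called dispersive blow-up. It was established by Bona and Saut \cite{BS} for generalized KdV equations and by Bona, Ponce, Saut and Sparber \cite{BPSS} for nonlinear Schr\"odinger equations; see also \cite{LS,LPS}. For \eqref{IVP} the result is the following.

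\begin{thmA}[Linares and Palacios {\cite[Theorem 1.1]{LP}}]
For some $u_0\in C^\infty\cap H^{2^-}$ and $v_0\in C^\infty\cap H^{3/2^-}$, the local solution $(u,v)\in C([0,T];H^{2^-}\times H^{3/2^-})$ of \eqref{IVP} satisfies $u(\cdot,t^*)\notin C^{1,\frac12^+}(\R)$ and $v(\cdot,t^*)\notin C^1(\R)$ at some time $t^*\in[0,T]$.
\end{thmA}

The proof in \cite{LP} follows the scheme of \cite{BS}: one picks data whose linear evolution becomes singular, and shows that the Duhamel term is too regular to cancel the singularity. The second step rests on a persistence theorem in fractional weighted spaces, together with Kato smoothing, Strichartz and maximal function estimates and fractional Leibniz rules in mixed norms. Later work on this subject for other equations, such as \cite{CS,Sh,Al}, also proceeds through better bounds for the Duhamel term. We know of no proof of Theorem A that avoids this step.

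\subsection{Main results}

Let $\cH=H^2(\R;\C)\times H^{3/2}(\R;\R)$. The group $U(t)=(e^{it\p_x^2},e^{-t\p_x^3})$ acts on $\cH$ by isometries. For $w=(u,v)$ put
\[
N(w)=\Big(i|u|^2u-i\alpha uv,\ \p_x\big(\gamma|u|^2-\tfrac12v^2\big)\Big),\qquad
\mathcal D_w(t)=\int_0^tU(t-t')N(w(t'))\,dt'.
\]
A \emph{solution} of \eqref{IVP} on $[0,T]$ is a function $w\in C([0,T];\cH)$ such that $N(w)\in L^1([0,T];\cH)$ and
\begin{equation}\label{duhamel}
w(t)=U(t)w(0)+\mathcal D_w(t),\qquad 0\le t\le T.
\end{equation}
It is determined by its initial data (Lemma \ref{unique}). Our main result is Theorem A at the endpoint regularity and with a prescribed blow-up time.

\begin{thm}\label{main}
There is $T>0$ with the following property. For each $t^*\in(0,T]$ there are data
\[
u_0\in C^\infty(\R)\cap H^2(\R),\qquad v_0\in C^\infty(\R)\cap H^{3/2}(\R),
\]
for which \eqref{IVP} has a solution $(u,v)\in C([0,T];H^2\times H^{3/2})$ such that, in every neighborhood of $x=0$,
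\[
u(\cdot,t^*)\notin C^{1,\theta}\ \text{ for all }\theta>\tfrac12,\qquad v(\cdot,t^*)\notin C^1.
\]
\end{thm}

In Section \ref{compare} we check that these data are admissible for the local theory of \cite{LP}, and that our solution is the one it provides.

\subsubsection{Prescribed profiles}
Theorem \ref{main} is a special case of the following statement, in which singularities play no role.

\begin{thm}\label{profile}
Let $h\in\cH$ and let $I$ be a bounded interval. There are $R,T>0$ such that, for each $t^*\in(0,T]$, the IVP \eqref{IVP} has a solution $w$ on $[0,T]$ with
\[
w(0)\in C^\infty(\R)\times C^\infty(\R),\qquad \|w(0)\|_{\cH}\le R,\qquad w(t^*)=h\ \text{ on } I.
\]
\end{thm}

The idea is to cancel the Duhamel term on $I$ rather than to prove that it is regular. With a cutoff $\chi$ equal to $1$ on $I$, we solve \eqref{duhamel} together with the condition
\begin{equation}\label{data}
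w(0)=U(-t^*)\big[\chi\,(h-\mathcal D_w(t^*))\big].
\end{equation}
The bracket has compact support, so $w(0)$ is smooth, however rough $\mathcal D_w(t^*)$ may be. On the other hand $w(t^*)=\chi h+(1-\chi)\mathcal D_w(t^*)$. The only estimate required is the one that gives local existence in $\cH$, and we prove it with Plancherel's theorem and the Cauchy-Schwarz inequality.

\begin{remark}
The ingredients have precedents. Running a localized singular function backwards under the linear flow is how the KdV data of \cite{LPS,LP} are built. Subtracting the Duhamel term from the target inside a contraction is a standard device of exact controllability; see Rosier \cite{Ro}, and Zhang \cite{Zh}, where the control is the initial datum of a problem on the line. The smoothing of compactly supported data was used in control theory by Littman and Taylor \cite{LT}. Lemma \ref{bilinear} is a transversality estimate of the kind found in \cite{Bo}, proved by the Cauchy-Schwarz method of \cite{KPV}, and Lemma \ref{nonlinear} is an instance of the usual transference principle \cite{Ta}. What we believe to be new is the use of \eqref{data} to produce dispersive blow-up.
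\end{remark}

\begin{remark}
We do not describe $w(t^*)$ outside $I$, and we do not reprove the persistence and nonlinear smoothing results of \cite{LP}. Theorem A asserts none of these.
\end{remark}

\subsection{Notation}
We write $\jb{\xi}=(1+\xi^2)^{1/2}$. The Fourier multipliers with symbols $\jb\xi^s$, $|\xi|^s$ and $e^{it\omega(\xi)}$ are $J^s$, $D_x^s$ and $W_\omega(t)$. Thus $e^{it\p_x^2}=W_{-\xi^2}(t)$ and $e^{-t\p_x^3}=W_{\xi^3}(t)$. We abbreviate $L^p([0,T];X)$ to $L^p_TX$. The space $H^{s^-}$ in Theorem A stands for regularity just below $s$, and contains $H^s$; likewise $C^{1,\frac12^+}=\bigcup_{\theta>1/2}C^{1,\theta}$. We use freely that $H^s(\R)$ is an algebra for $s>1/2$.

\subsection{Organization of this paper}
Section 2 contains the linear and nonlinear estimates, and Section 3 a singular element of $\cH$. Theorem \ref{profile} is proved in Section 4 and Theorem \ref{main} in Section 5.

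\section{Preliminaries}

\subsection{Smoothing properties}
We need two facts about free waves.

\begin{lem}\label{kernel}
If $g\in\cH$ has compact support and $t>0$, then both components of $U(-t)g$ belong to $C^\infty(\R)$.
\end{lem}

\begin{proof}
They are the convolutions of the components of $g$ with the smooth functions
\[
(-4\pi it)^{-1/2}e^{-ix^2/4t}\qquad\text{and}\qquad(3t)^{-1/3}\operatorname{Ai}\big(-(3t)^{-1/3}x\big),
\]
where $\operatorname{Ai}$ is the Airy function. Since $g$ is integrable and compactly supported, we may differentiate under the integral sign.
\end{proof}

The next lemma covers all the quadratic terms of \eqref{IVP} at once.

\begin{lem}\label{bilinear}
For $j=1,2$ let $\omega_j\in\{\xi^2,-\xi^2,\xi^3\}$, let $m_j$ be its degree, and let $s_j=3-m_j/2\in\{2,\frac32\}$. Then
\[
\|W_{\omega_1}(t)f_1\cdot W_{\omega_2}(t)f_2\|_{L^2([0,1];H^{5/2})}\le C\|f_1\|_{H^{s_1}}\|f_2\|_{H^{s_2}}.
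\]
\end{lem}

\begin{proof}
By density we may take $f_1,f_2$ in the Schwartz class. Fix a Schwartz function $\psi$ with $\psi=1$ on $[0,1]$. Up to a constant, the space-time Fourier transform of $\psi(t)\,W_{\omega_1}(t)f_1\cdot W_{\omega_2}(t)f_2$ is
\[
B(\tau,\xi)=\int\widehat\psi(\tau-\Omega)\,\widehat f_1(\xi-\eta)\widehat f_2(\eta)\,d\eta,\qquad
\Omega=\omega_1(\xi-\eta)+\omega_2(\eta).
\]
By the Cauchy-Schwarz inequality,
\[
\jb\xi^5|B(\tau,\xi)|^2\le M(\tau,\xi)\int|\widehat\psi(\tau-\Omega)|\,
\big|\widehat{J^{s_1}f_1}(\xi-\eta)\big|^2\big|\widehat{J^{s_2}f_2}(\eta)\big|^2d\eta,
\]
where
\[
M(\tau,\xi)=\int\frac{\jb\xi^5\,|\widehat\psi(\tau-\Omega)|}{\jb{\xi-\eta}^{2s_1}\jb\eta^{2s_2}}\,d\eta .
\]
If $M$ is bounded, the lemma follows on integrating first in $\tau$ and then in $\xi$ and $\eta$.

By symmetry it suffices to bound the part of $M$ where $|\eta|\le|\xi-\eta|$. There $|\xi-\eta|\ge|\xi|/2$. Since $2s_1=6-m_1$ and $2s_2\ge3$, the integrand is at most
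\[
CL\,\jb\eta^{-3}|\widehat\psi(\tau-\Omega)|,\qquad L:=\jb\xi^{m_1-1}.
\]
The integral of $\jb\eta^{-3}$ over $\{18\jb\eta^2\ge L\}$ is at most $C/L$, so this set contributes a bounded amount. What remains is the interval
\[
A=\{\eta:\ |\eta|\le|\xi-\eta|,\ 18\jb\eta^2<L\}.
\]
If $\eta\in A$, then $\jb\xi^2\ge L>18$, whence $|\xi-\eta|\ge|\xi|/2\ge\jb\xi/3$. Therefore
\[
|\omega_1'(\xi-\eta)|=m_1|\xi-\eta|^{m_1-1}\ge L/3,\qquad|\omega_2'(\eta)|\le3\jb\eta^2\le L/6 .
\]
So $\Omega$ is monotone in $\eta$ on $A$, with $|\p_\eta\Omega|\ge L/6$. A change of variables gives $L\int_A|\widehat\psi(\tau-\Omega)|\,d\eta\le6\|\widehat\psi\|_{L^1}$.
\end{proof}

\subsection{Nonlinear estimates}
For $0<T\le1$ let $Z_T$ be the space of functions
\begin{equation}\label{Z}
w(t)=U(t)a+\int_0^tU(t-t')F(t')\,dt',\qquad a\in\cH,\quad F\in L^1_T\cH,
\end{equation}
with the norm $\|w\|_{Z_T}=\|a\|_{\cH}+\|F\|_{L^1_T\cH}$. The pair $(a,F)$ is determined by $w$, so $Z_T$ is a Banach space, isometric to $\cH\times L^1_T\cH$. Its elements are continuous in $\cH$, with $\|w(t)\|_{\cH}\le\|w\|_{Z_T}$. Every solution on $[0,T]$ belongs to $Z_T$.

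\begin{lem}\label{nonlinear}
There is $C_0=C_0(\alpha,\gamma)$ such that, if $T\le1$ and $\|w\|_{Z_T},\|\tilde w\|_{Z_T}\le R$, then
\[
\|N(w)-N(\tilde w)\|_{L^1_T\cH}\le C_0T^{1/2}(R+R^2)\,\|w-\tilde w\|_{Z_T}.
\]
\end{lem}

\begin{proof}
Let $\mu$ be the sum of Lebesgue measure on $[0,T]$ and the unit mass at $0$. Put $b(0)=a$, and $b(t')=U(-t')F(t')$ for $t'>0$. Then \eqref{Z} reads
\[
w(t)=\int\mathbf 1_{\{t'\le t\}}\,U(t)b(t')\,d\mu(t'),\qquad\int\|b\|_{\cH}\,d\mu=\|w\|_{Z_T}.
\]
Hence, if $w=(u,v)$, the functions $u,\bar u,v$ are superpositions of free waves with phases $-\xi^2,\xi^2,\xi^3$, each multiplied by an indicator function of time. Let $w_j=(u_j,v_j)\in Z_T$ and $f_j\in\{u_j,\bar u_j,v_j\}$ for $j=1,2$. H\"older's inequality in time, Minkowski's inequality and Lemma \ref{bilinear} give
\[
\|f_1f_2\|_{L^1_TH^{5/2}}\le T^{1/2}\|f_1f_2\|_{L^2_TH^{5/2}}\le CT^{1/2}\|w_1\|_{Z_T}\|w_2\|_{Z_T}.
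\]
By bilinearity, this bounds the differences of $uv$ in $L^1_TH^2$, and of $\p_x(v^2)$ and $\p_x(|u|^2)$ in $L^1_TH^{3/2}$, by $CT^{1/2}R\|w-\tilde w\|_{Z_T}$. As $H^2$ is an algebra, the difference of the cubic terms is at most $CTR^2\|w-\tilde w\|_{Z_T}$ in $L^1_TH^2$.
\end{proof}

\begin{lem}\label{unique}
Two solutions on $[0,T]$ with the same initial data coincide.
\end{lem}

\begin{proof}
On a short interval $[0,\delta]$ we have
\[
\|w-\tilde w\|_{Z_\delta}=\|N(w)-N(\tilde w)\|_{L^1_\delta\cH}\le\tfrac12\|w-\tilde w\|_{Z_\delta}
\]
by Lemma \ref{nonlinear}, so $w=\tilde w$ there. The argument can be repeated from any time up to which the solutions agree, and the set of such times is closed.
\end{proof}

\section{Construction of the singular profile}

Fix a real, even $\rho\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$, and set
\begin{equation}\label{h}
h_1(x)=\rho(x)\,\frac{|x|^{3/2}}{\log|x|},\qquad h_2(x)=\rho(x)\int_0^x\log\big|\log|y|\big|\,dy .
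\end{equation}
Both functions vanish at $0$ and are smooth elsewhere.

\begin{lem}\label{singular}
The pair $(h_1,h_2)$ belongs to $\cH$. In every neighborhood of $0$ we have $h_1\notin C^{1,\theta}$ for all $\theta>\frac12$, and $h_2\notin C^1$.
\end{lem}

\begin{proof}
The function $h_1$ is $C^1$, and near $0$ we have $|h_1''(x)|\le C|x|^{-1/2}|\log|x||^{-1}$, which is square integrable. So $h_1\in H^2$. Moreover $h_1'(0)=0$ and $h_1'(x)\sim\frac32x^{1/2}/\log x$ as $x\downarrow0$, so $h_1'$ is not H\"older continuous at $0$ with any exponent $\theta>\frac12$.

Up to an element of $C_c^\infty(\R)$, the derivative $h_2'$ is the restriction to a coordinate axis of $G(z)=\rho(|z|)\log|\log|z||$, $z\in\R^2$. Near the origin $|\nabla G|=(|z|\,|\log|z||)^{-1}$, so $G\in H^1(\R^2)$. The trace theorem gives $h_2'\in H^{1/2}(\R)$, that is, $h_2\in H^{3/2}$. Finally $h_2'(x)\to+\infty$ as $x\to0$.
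\end{proof}

\section{Proof of Theorem \ref{profile}}\label{fixed}

Choose a real $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $I$, and let $K$ be the norm of multiplication by $\chi$ on $\cH$. Put $R=2K\|h\|_{\cH}+1$, and fix $T\in(0,1]$ such that
\[
(K+1)\,C_0\,T^{1/2}(R+R^2)\le\tfrac12 .
\]
Given $t^*\in(0,T]$, define on $Z_T$ the map
\[
\Gamma w(t)=U(t-t^*)\big[\chi\,(h-\mathcal D_w(t^*))\big]+\mathcal D_w(t).
\]
We have $\|\Gamma0\|_{Z_T}=\|\chi h\|_{\cH}\le R/2$. For $w,\tilde w$ in the closed ball of radius $R$, Lemma \ref{nonlinear} gives
\[
\|\Gamma w-\Gamma\tilde w\|_{Z_T}\le(K+1)\|N(w)-N(\tilde w)\|_{L^1_T\cH}\le\tfrac12\|w-\tilde w\|_{Z_T}.
\]
Thus $\Gamma$ is a contraction of that ball into itself. Let $w$ be its fixed point.

At $t=0$ the identity $w=\Gamma w$ is \eqref{data}. Hence $w$ satisfies \eqref{duhamel} and is a solution, with $\|w(0)\|_{\cH}\le R$. By Lemma \ref{kernel}, $w(0)$ is smooth. At $t=t^*$ the same identity reads
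\[
w(t^*)=\chi h+(1-\chi)\mathcal D_w(t^*),
\]
and the right-hand side equals $h$ on $I$. \qed

\section{Proof of the Main Theorem \ref{main}}

Apply Theorem \ref{profile} with $I=[-1,1]$ and with $h=(h_1,h_2)$ as in \eqref{h}. The data are smooth and lie in $\cH$, and $(u,v)(\cdot,t^*)=(h_1,h_2)$ on $[-1,1]$. Lemma \ref{singular} gives the conclusion. \qed

\subsection{Comparison with the local theory of \cite{LP}}\label{compare}

The solution meant in Theorem A is the one supplied by \cite[Theorem 1.2]{LP}. It only remains to see that ours is the same; nothing above depends on this. With $s=\frac32$, $r_1=2$ and $r_2=\frac34$, that theorem concerns data in $\cH$ with $x^2u_0,\,|x|^{3/4}v_0\in L^2$. It gives a function $w=(u,v)\in C([0,T];\cH)$ satisfying \eqref{duhamel}, with $T$ depending only on the $\cH$ norm of the data, such that
\begin{equation}\label{class}
\|D_x^{3/2}\p_xf\|_{L^\infty_xL^2_T}+\|f\|_{L^2_xL^\infty_T}+\|\p_xf\|_{L^4_TL^\infty_x}<\infty\qquad\text{for } f=u,v.
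\end{equation}
Our bound $R$ does not depend on $t^*$, so after decreasing $T$ we may use the same $T$ in both theorems.

\emph{Our data have the required decay.} By \eqref{data}, $(u_0,v_0)=U(-t^*)(\chi k)$ for some $k\in\cH$. On the Fourier side one sees that
\[
x\,e^{it\p_x^2}=e^{it\p_x^2}(x-2it\p_x),\qquad x\,e^{-t\p_x^3}=e^{-t\p_x^3}(x+3t\p_x^2).
\]
The first identity, used twice, gives $x^2u_0\in L^2$. By the second, the map $f\mapsto e^{t^*\p_x^3}(\chi f)$ is bounded from $H^2$ to $L^2(\jb x^2dx)$. It is also bounded on $L^2$, so by interpolation it maps $H^{3/2}$ to $L^2(\jb x^{3/2}dx)$. Hence $|x|^{3/4}v_0\in L^2$.

\emph{The two solutions agree.} Let $w=(u,v)\in C([0,T];\cH)$ satisfy \eqref{duhamel} and \eqref{class}, and let $f,g\in\{u,\bar u,v\}$. The Kato-Ponce inequality \cite{KP} states that
\[
\|J^{3/2}(fg_x)-fJ^{3/2}g_x\|_{L^2}\le C\big(\|f_x\|_{L^\infty}\|g\|_{H^{3/2}}+\|f\|_{H^{3/2}}\|g_x\|_{L^\infty}\big),
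\]
and the right-hand side is in $L^2(0,T)$. The operator $J^{3/2}-D_x^{3/2}$ is bounded on $L^2$, and
\[
\|fD_x^{3/2}g_x\|_{L^2_TL^2_x}\le\|f\|_{L^2_xL^\infty_T}\|D_x^{3/2}g_x\|_{L^\infty_xL^2_T}<\infty.
\]
Therefore $fg_x\in L^2_TH^{3/2}$. Exchanging $f$ and $g$, we get $fg\in L^2_TH^{5/2}$, and so $N(w)\in L^1_T\cH$. Thus $w$ is a solution in our sense, and by Lemma \ref{unique} it is the one constructed in Section \ref{fixed}. Theorem \ref{main} therefore contains Theorem A.

\end{document}
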